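\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\hatphi}{{\hat\phi}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\PP}{\mathfrak P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Twists of given 2-Selmer rank]{The number of quadratic twists of given 2-Selmer rank for elliptic curves with partial two-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ with exactly one rational point of order two and no cyclic 4-isogeny over $K(E[2])$. Klagsbrun and Lemke Oliver showed that the 2-Selmer rank exceeds any fixed bound for at least half of the quadratic twists of $E$. We prove an asymptotic formula for the number of twists of height less than $X$ whose 2-Selmer rank is exactly $r$, uniformly for $0\le r\le c(\log\log X)^2/\log\log\log X$. It yields the sharp rate of convergence for fixed $r$ and asymptotics for all positive moments of the size of the 2-Selmer group. We also show that the exponent 2 in the range cannot be raised without improving the trivial pointwise bound for 2-Selmer ranks.
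\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting Twists by Selmer Rank}

The \textbf{2-Selmer rank} of an elliptic curve $E$ over a number field $K$ is
\[
d_2(E/K)=\dim\Sel_2(E/K)-\dim E(K)[2],
\]
all dimensions being over $\Ftwo$. Write $\chi_d$ for the character attached to $K(\sqrt d)/K$. The \textbf{height} $H(\chi)$ of a quadratic character is the least value of $|\N_{K/\Q}d|$ over $d\in\OO_K$ with $\chi_d=\chi$. We put $L=\log\log X$ and
\[
C(K,X)=\{\chi:H(\chi)<X\},\qquad N_r(X)=|\{\chi\in C(K,X):d_2(E^\chi/K)=r\}|.
\]

For curves over $\Q$ with full rational two-torsion and no rational cyclic 4-isogeny, Heath-Brown \cite{HB}, Swinnerton-Dyer \cite{SD} and Kane \cite{Kane} found the limiting distribution of $d_2(E^\chi/\Q)$. Within each parity class it is given by the constants
\[
\alpha_r=\frac{2^{-r(r-1)/2}}{\eta_r\prod_{i\ge1}(1+2^{-i})},\qquad\text{where}\quad\eta_r=\prod_{i=1}^r(1-2^{-i}).
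\]

Suppose instead that $E(K)[2]\simeq\Z/2\Z$ and that $E$ has no cyclic 4-isogeny over $K(E[2])$. Klagsbrun and Lemke Oliver \cite{KLO} proved that for each fixed $r$, the twists with $d_2\ge r$ have lower density at least $\frac12$; for $K=\Q$ see also Xiong \cite{Xiong}. They did so by proving a central limit theorem for the logarithmic Tamagawa ratio
\[
u(\chi)=\dim\Sel_\phi(E^\chi/K)-\dim\Sel_\hatphi(E'^\chi/K)
\]
of the 2-isogeny $\phi:E\to E'$. Smith \cite[Theorem 2.14]{Smith2}, with a slightly different ordering, showed that the other half of the twists follows the law $\alpha_r$. His error term is $\exp(-c\sqrt{\log L})$, which is smaller than $\alpha_r$ only for $r\ll(\log L)^{1/4}$. We know of no earlier asymptotic formula for $N_r(X)$ beyond this range, although the ranks found in \cite{KLO} typically have size $\sqrt L$.

We obtain such a formula for every $r$ up to nearly $L^2$. Let $\delta_r$ be the density of the $\chi$ with $d_2(E^\chi/K)\equiv r\pmod 2$; this need not be $\frac12$ (see \cite{KMR}). In \eqref{Gdef} we define an explicit function $G_r(z)$, given by an Euler product, which depends only on the parity of $r$ and satisfies $G_r(1)=\delta_r$. For $r\in\Z$ with $\delta_r>0$, set
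\begin{equation}\label{params}
V=\sqrt{r^2+L^2/4},\qquad\rho=\frac{2(r+V)}{L},\qquad\mu=\frac{\rho\,G_r'(\rho)}{G_r(\rho)},
\end{equation}
\[
\Phi_r(X)=\sqrt{\frac{2}{\pi V}}\;\frac{G_r(\rho)}{\rho^{r}}\,\exp\Big(V-\frac L2-\frac{\mu^2}{2V}\Big).
\]
If $\delta_r=0$, set $\Phi_r(X)=0$.

\begin{theorem}\label{mainthm}
Let $E$ be an elliptic curve over a number field $K$ with $E(K)[2]\simeq\Z/2\Z$ and with no cyclic 4-isogeny over $K(E[2])$. There is a constant $c>0$ such that, as $X\to\infty$,
\[
\frac{N_r(X)}{|C(K,X)|}=(1+o(1))\Big(\frac{\delta_r\alpha_r}{2}+\Phi_r(X)\Big)
\quad\text{uniformly for}\quad 0\le r\le c\,\frac{(\log\log X)^2}{\log\log\log X}.
\]
\end{theorem}

The second term overtakes the first near $r=\sqrt{\log L/\log2}$. It is asymptotic to the Gaussian $2\delta_r(\pi L)^{-1/2}e^{-r^2/L}$ for $r=o(L^{3/4})$, and after that it describes the large deviations.

We deduce Theorem \ref{mainthm} from a much more precise comparison of $N_r(X)$ with the counts
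\[
T_u(X)=|\{\chi\in C(K,X):u(\chi)=u\}|.
\]
Let $Q(t\mid n)$ be the probability that a uniformly random alternating form on $\Ftwo^n$ has a radical of dimension $t$, and define
\begin{equation}\label{pdef}
p(r\mid u)=\sum_{\substack{a,a'\ge0\\a-a'=u}}\frac{2^{-aa'}\eta_\infty}{\eta_a\eta_{a'}}\,Q(r-a\mid a').
\end{equation}

\begin{theorem}\label{compare}
Let $E$ be as in Theorem \ref{mainthm}. There are constants $c,\kappa>0$ such that, uniformly for $0\le r\le cL^2/\log L$,
\[
N_r(X)=\big(1+O((\log X)^{-\kappa})\big)\sum_{u\in\Z}p(r\mid u)\,T_u(X).
\]
When $r\ge L$, the sum may be replaced by $T_r(X)$.
\end{theorem}

The remaining ingredient is a theorem of Sathe--Selberg type for the Tamagawa ratio.

\begin{theorem}\label{SSthm}
Let $E$ be as in Theorem \ref{mainthm}. There is a constant $c>0$ such that, uniformly for $|u|\le cL^2/\log L$,
\[
T_u(X)=\big(1+O(L^{-1/4})\big)\Phi_u(X)\,|C(K,X)|.
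\]
\end{theorem}

\begin{corollary}\label{cor}
Let $E$ be as in Theorem \ref{mainthm}.
\begin{enumerate}[(i)]
\item For fixed $r$, we have $N_r(X)/|C(K,X)|=\frac12\delta_r\alpha_r+O(L^{-1/2})$. The error has order exactly $L^{-1/2}$ for every sufficiently large fixed $r$ with $\delta_r>0$.
\item For every real $k>0$,
\[
\frac1{|C(K,X)|}\sum_{\chi\in C(K,X)}|\Sel_2(E^\chi/K)|^k\sim2^k\big(G_0(2^k)+G_1(2^k)\big)(\log X)^{(2^k+2^{-k}-2)/4}.
\]
\end{enumerate}
\end{corollary}

The first factor in \eqref{pdef} was found by Kane and Klagsbrun \cite{KK}, who proved that it governs the two isogeny Selmer groups when $K=\Q$ and $u$ is fixed. The law $p(r\mid u)$ occurs in Smith's work \cite[\S1.1]{Smith3} on curves over $\Q$ with $\Q(E[2])=\Q(E'[2])$, which our hypothesis excludes and for which $u$ is bounded. The order of magnitude of Selmer moments in twist families is treated in \cite{Smith2} and \cite{KS}. Our use of bilinear sums of residue symbols follows \cite{HB} and \cite{Kane}, and the cells of Section \ref{cells} are a variant of the grids of \cite{Smith2}. The factor $e^{-\mu^2/2V}$ is the analogue of one found by Hensley \cite{Hensley} for integers with many prime factors.

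One would like to allow all $r$ up to the maximal order, which has size $\log X/\log\log X$. We do not achieve this. Descent gives the pointwise bound $d_2(E^\chi/K)\le(2+o(1))\log H(\chi)/\log\log H(\chi)$, and we know of no way to lower the constant $2$. Any larger exponent in the range of Theorem \ref{compare} would lower it.

\begin{proposition}\label{barrier}
Let $\nu>2$, and suppose that $N_r(X)\ll T_r(X)$ uniformly for $L\le r\le L^\nu$. Then, as $H(\chi)\to\infty$,
\[
d_2(E^\chi/K)\le\Big(\frac{\nu}{\nu-1}+o(1)\Big)\frac{\log H(\chi)}{\log\log H(\chi)}.
\]
\end{proposition}

\subsection{Layout}
Section \ref{bg} expresses $d_2$ in terms of the isogeny Selmer groups and the Cassels--Tate pairing, and Section \ref{local} records the local conditions. Theorem \ref{SSthm} is proved in Section \ref{SS}. In Section \ref{cells} we cut $C(K,X)$ into cells on which the Selmer groups are described by random matrices. Section \ref{final} sums over the cells and proves the remaining results.

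From now on $E$ is as in Theorem \ref{mainthm}. The constant $c$ is small in terms of $E/K$, and $X$ is large in terms of $c$. Implied constants may depend on $E/K$ but not on $c$. We write $x^+=\max(x,0)$, and $\omega(D)$ is the number of primes dividing an ideal $D$.

\section{Selmer Groups}\label{bg}

Choose a model $y^2=x(x^2+Ax+B)$ for $E$ with $A,B\in\OO_K$, and put $\Delta=A^2-4B$ and $\Delta'=B$. Then $K(E[2])=K(\sqrt\Delta)$ and $K(E'[2])=K(\sqrt{\Delta'})$. Our hypothesis implies that none of $\Delta$, $\Delta'$, $\Delta\Delta'$ is a square in $K$ \cite[proof of Proposition 5.2]{KLO}. Let $\theta,\bar\theta$ be the roots of $x^2+Ax+B$, let $F=K(\theta)$, and let $F_v=F\otimes_KK_v$. We write $k^\times/2$ for $k^\times/(k^\times)^2$, and $(\ ,\ )_v$ for the Hilbert symbol of $K_v$ with values in $\Ftwo$.

For $\chi=\chi_d$, the twist $E^\chi$ is $y^2=x(x-d\theta)(x-d\bar\theta)$. Its two-torsion is the permutation module on $(d\theta,0)$ and $(d\bar\theta,0)$. By Shapiro's lemma, applying $H^1(K,-)$ to $E^\chi[\phi]\to E^\chi[2]\to E'^\chi[\hatphi]$ gives the exact sequence
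\[
K^\times/2\longrightarrow F^\times/2\xrightarrow{\ N\ }K^\times/2,
\]
where $N$ is the norm. The same holds over $K_v$, and the Kummer map of $E^\chi$ is $(x,y)\mapsto x-d\theta$.

Let $H_v\subset F_v^\times/2$ be the local Kummer image, let $W_v$ be its preimage in $K_v^\times/2$, and let $W_v'=N(H_v)$. These depend only on the class of $d$ in $K_v^\times/2$, and $W'_v=W_v^\perp$ under the Hilbert symbol. The conditions $H_v$, $W_v$ and $W_v'$ cut out
\[
\Sel_2\subset F^\times/2,\qquad\Sel_\phi\subset K^\times/2,\qquad\Sel_\hatphi\subset K^\times/2
\]
respectively; we omit the curve from the notation. There is an exact sequence
\begin{equation}\label{exact}
0\to\langle\Delta\rangle\to\Sel_\phi\to\Sel_2\xrightarrow{\ N\ }\Sel_\hatphi,
\end{equation}
and the point $(0,0)$ shows that $\Delta'\in N(\Sel_2)$. We need two standard duality theorems.

\begin{theorem}[{Cassels, Greenberg, Wiles; see \cite[Theorem 8.7.9]{NSW}}]\label{GW}
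Let $Y_v\subset K_v^\times/2$ be subgroups, equal to the unramified subgroup for almost all $v$. If $Y,Z\subset K^\times/2$ are cut out by the conditions $Y_v$ and $Y_v^\perp$, then $\dim Y-\dim Z=\sum_v(\dim Y_v-1)$.
\end{theorem}

An element $\beta\in\Sel_\hatphi$ is everywhere locally a norm from $F$, so $\beta=N\xi$ for some $\xi\in F^\times$. For each $v$ there is a $c_v\in K_v^\times/2$ with $c_v\xi\in H_v$. For $\beta'\in\Sel_\hatphi$, put
\begin{equation}\label{CTdef}
\langle\beta,\beta'\rangle_{\rm CT}=\sum_v(c_v,\beta')_v.
\end{equation}
This is the Cassels--Tate pairing; see \cite[Definition 3.2]{MS}.

\begin{theorem}[{Cassels \cite{Cassels}; see \cite[Theorem 2.1]{Fisher}}]\label{CT}
The pairing \eqref{CTdef} is alternating, and its radical is $N(\Sel_2)$.
\end{theorem}

Put $a=\dim\Sel_\phi-1$ and $a'=\dim\Sel_\hatphi-1$, so that $u=a-a'$. Let $t$ be the dimension of the radical of the pairing on $\Sel_\hatphi/\langle\Delta'\rangle$. By \eqref{exact} and Theorem \ref{CT},
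\begin{equation}\label{d2}
d_2=a+t=u+a'+t,\qquad0\le t\le a',\qquad t\equiv a'\pmod 2.
\end{equation}
In particular $u\le d_2\le u+2a'$ and $d_2\equiv u\pmod2$.

We also record two facts about random matrices. For $0\le t\le n$ with $t\equiv n\pmod 2$, the usual count of alternating matrices gives
\begin{equation}\label{Q}
Q(t\mid n)=\frac{2^{-t(t-1)/2}\eta_n}{\eta_t\prod_{i=1}^{(n-t)/2}(1-4^{-i})}=\alpha_t\big(1+O(2^{t-n})\big)\ll2^{-t(t-1)/2}.
\end{equation}
A uniformly random linear map $\Ftwo^n\to\Ftwo^{n+u}$ has kernel of dimension $a'\le n$ and cokernel of dimension $a=a'+u$ with probability
\begin{equation}\label{mat}
\frac{2^{-aa'}\eta_n\eta_{n+u}}{\eta_a\eta_{a'}\eta_{n-a'}}=\frac{2^{-aa'}\eta_\infty}{\eta_a\eta_{a'}}\big(1+O(2^{a'-n})\big).
\end{equation}
Summed over $a'$, the errors in \eqref{mat} total $O(2^{-\min(n,n+u)})$.

\section{Local Conditions Under Twisting}\label{local}

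Fix a finite set $\Sigma$ of places of $K$ containing those dividing $2\Delta\Delta'\infty$, so large that the rings of $\Sigma$-integers $\OO_{K,\Sigma}$ and $\OO_{F,\Sigma}$ are principal ideal domains. Let $U=\OO_{K,\Sigma}^\times$. Each quadratic character is $\chi_d$ for some $d$ generating a squarefree ideal of $\OO_{K,\Sigma}$, and $d$ is unique modulo $U^2$. We always take $d$ in this form, and we regard that ideal as an ideal $D_\chi$ of $\OO_K$ prime to $\Sigma$.

At primes outside $\Sigma$ not dividing $D_\chi$, all three local conditions are the unramified ones. In particular,
\begin{equation}\label{trivial}
d_2\le2\omega(D_\chi)+O(1).
\end{equation}
Following \cite{KK}, we divide the primes $\p\notin\Sigma$ into four \textbf{types}, and we define $g(\p)$, by the first four columns of this table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|c|cc}
\text{type}&(\Delta/\p)&(\Delta'/\p)&g(\p)&W_\p&W'_\p\\\hline
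1&+1&+1&0&\langle-d\theta\rangle&\langle d\theta\rangle\\
2&+1&-1&-1&0&K_\p^\times/2\\
3&-1&+1&+1&K_\p^\times/2&0\\
4&-1&-1&0&\text{unramified}&\text{unramified}
\end{array}
\]
Each type has density $\frac14$. The next lemma is essentially in \cite[\S3]{KLO} and \cite[\S3]{KK}.

\begin{lemma}\label{localconds}
Let $\p\mid D_\chi$. If $\p$ is inert in $F$, then $H_\p=\langle-d\theta\rangle$. If $\p$ splits, then $H_\p\subset(K_\p^\times/2)^2$ is generated by $(-d\theta,-d\bar\theta)$ and $(\theta(\theta-\bar\theta),d(\theta-\bar\theta))$. The groups $W_\p$ and $W'_\p$ are as in the table.
\end{lemma}
\begin{proof}
An element of inertia acts as $-1$ on $E^\chi[2^\infty]$, so $E^\chi(K_\p)[2^\infty]=E^\chi(K_\p)[2]$. Since $\p$ is odd, $H_\p$ is the Kummer image of this group, which gives the stated generators. Taking norms gives $W'_\p$, and $W_\p$ is its orthogonal complement.
\end{proof}

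To keep track of the places in $\Sigma$, we use the finite group
\[
\A=\prod_{v\in\Sigma}K_v^\times\Big/\Big(U^2\prod_{v\in\Sigma}(\OO_v^\times)^2\Big),
\]
where $\OO_v^\times$ means $K_v^\times$ for archimedean $v$. Let $\gamma(\chi)\in\A$ be the class of $d$, and let $g(D)=\sum_{\p\mid D}g(\p)$.

\begin{proposition}\label{gamma}
There are functions $u_\Sigma:\A\to\Z$ and $h:\A\to\Z_{\ge1}$ such that
\[
u(\chi)=u_\Sigma(\gamma(\chi))+g(D_\chi),\qquad H(\chi)=h(\gamma(\chi))\,\N D_\chi.
\]
The parity of $u(\chi)$ depends only on $\gamma(\chi)$.
\end{proposition}
\begin{proof}
The class $\gamma(\chi)$ determines $W_v$ for $v\in\Sigma$. Theorem \ref{GW} and Lemma \ref{localconds} therefore give the first formula, with $u_\Sigma=\sum_{v\in\Sigma}(\dim W_v-1)$. For the second, write $d\OO_K=D_\chi\mathfrak a\mathfrak c^2$, with $\mathfrak a$ integral, squarefree and supported on $\Sigma$. Then $H(\chi)=\N(D_\chi\mathfrak a\mathfrak b^2)$, where $\mathfrak b$ is an integral ideal of least norm in the class of $\mathfrak c$. Both $\mathfrak a$ and this class are determined by $\gamma(\chi)$. Finally, Hilbert reciprocity gives $g(D_\chi)\equiv\sum_{v\in\Sigma}(d,\Delta\Delta')_v\pmod 2$.
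\end{proof}

\section{A Sathe--Selberg Theorem for the Tamagawa Ratio}\label{SS}

Let $\A_r\subset\A$ be the set of classes giving $u\equiv r\pmod2$. Let $\mathcal R$ be the residue at $s=1$ of $\zeta_K(s)$ with the Euler factors in $\Sigma$ removed. For $z\ne0$, put $w=w(z)=(2+z+z^{-1})/4$ and
\begin{equation}\label{Gdef}
G_r(z)=\frac{\sum_{\gamma\in\A_r}z^{u_\Sigma(\gamma)}/h(\gamma)}{\sum_{\gamma\in\A}1/h(\gamma)}\cdot\frac{\mathcal R^{w-1}}{\Gamma(w)}\prod_{\p\notin\Sigma}\frac{\N\p+z^{g(\p)}}{\N\p+1}\Big(1-\frac1{\N\p}\Big)^{w-1}.
\end{equation}
The product is ordered by norm, and it converges because $z^{g(\p)}$ has mean value $w$. We study the generating function
\[
M_r(z)=\sum_{u\equiv r\ (2)}T_u(X)z^u
\]
by the Selberg--Delange method \cite[Chapter II.5]{Ten}, keeping track of $R=|z|+|z|^{-1}$.

\begin{lemma}\label{SD}
If $\Re z\ge0$ and $R\le5cL/\log L$, then
\[
\frac{M_r(z)}{|C(K,X)|}=G_r(z)(\log X)^{w(z)-1}+O\big((\log X)^{w(|z|)-4/3}\big),
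\]
and $|G_r(z)|\le e^{O(R\log R)}$. Also $|C(K,X)|\asymp X$.
\end{lemma}
\begin{proof}
The quotient of $\A$ by the image of $U$ is a quotient of the id\`ele class group. Its characters $\psi$, evaluated on generators of ideals of $\OO_{K,\Sigma}$, are thus distinct Hecke characters. The number of $\chi$ with $D_\chi=D$ and $\gamma(\chi)=\gamma$ equals $c_0\sum_\psi\bar\psi(\gamma)\psi(D)$ for a constant $c_0>0$. Hence
\begin{equation}\label{Mr}
M_r(z)=c_0\sum_{\gamma\in\A_r}z^{u_\Sigma(\gamma)}\sum_\psi\bar\psi(\gamma)\sum_{\N D<X/h(\gamma)}\psi(D)z^{g(D)},
\end{equation}
where $D$ is squarefree and prime to $\Sigma$.

We have $z^{g(\p)}=\sum_\lambda w_\lambda\lambda(\p)$, where $\lambda$ runs over $1,\chi_{\Delta\Delta'},\chi_{\Delta'},\chi_\Delta$, with respective coefficients
\[
w(z),\qquad w(-z),\qquad(z-z^{-1})/4,\qquad(z^{-1}-z)/4.
\]
Put $w_\psi=0$ for all other $\psi$. The Dirichlet series of the inner sum in \eqref{Mr} is then
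\[
Z(s)\prod_\lambda\mathcal L(s,\psi\lambda)^{w_\lambda},
\]
where $\mathcal L$ denotes a Hecke $L$-function without its factors in $\Sigma$ and $Z$ is holomorphic for $\Re s>\frac12$. For $\Re s\ge1-1/L$ we have $|Z(s)|\le e^{O(R\log R)}$. Indeed, its Euler factor has modulus at most $\exp(O(R/\N\p))$ if $\N\p\le R^4$, and at most $\exp(O(R^2\N\p^{-3/2}))$ otherwise.

Apply Perron's formula at $x\asymp X$, truncated at height $T=\exp(\sqrt{\log X})$. The coefficients are bounded by the $k$-fold divisor function with $k=\lceil R\rceil[K:\Q]$, whose mean square up to $2x$ is at most $e^{O(L^3)}$. By Cauchy--Schwarz, the truncation error is at most $XT^{-1/4}e^{O(L^3)}$. Move the contour to the line $\Re s=1-c_1/\log T$ in the classical zero-free region, with a loop around $s=1$. Off the loop, $\log\mathcal L(s,\psi\lambda)\ll L$, so that part contributes $O(X\exp(-c_2\sqrt{\log X}))$. Here $c_1,c_2>0$ are constants.

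On the disc $|s-1|\le1/L$, the series is $(s-1)^{-w_\psi}Z^*(s)$, with $Z^*$ holomorphic and bounded by $e^{O(R\log R)}$. On the loop, Cauchy's estimate gives $Z^*(s)/s=Z^*(1)+O(|s-1|Le^{O(R\log R)})$. Hankel's formula now yields
\[
\sum_{\N D<x}\psi(D)z^{g(D)}=x(\log x)^{w_\psi-1}\Big(\frac{Z^*(1)}{\Gamma(w_\psi)}+O\Big(\frac{Le^{O(R\log R)}}{\log x}\Big)\Big),
\]
and $|Z^*(1)/\Gamma(w_\psi)|\le e^{O(R\log R)}\le(\log X)^{O(c)}$. For $\psi\ne1$ and $\Re z\ge0$, we have $\Re w_\psi\le w(|z|)-\frac12$, so these terms belong to the error. For $\psi=1$,
\[
Z^*(1)=\mathcal R^w\prod_{\p\notin\Sigma}\Big(1+\frac{z^{g(\p)}}{\N\p}\Big)\Big(1-\frac1{\N\p}\Big)^w.
\]
Insert this into \eqref{Mr} and divide by the resulting estimate for $|C(K,X)|=M_0(1)+M_1(1)$.
\end{proof}

Taking $z=1$ shows that the density $\delta_r$ exists and equals $G_r(1)$. If $\delta_r=0$, then $\A_r$ is empty and no twist has $u\equiv r$ or $d_2\equiv r\pmod 2$. The three theorems of the introduction are trivial for that parity, so we disregard it.

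\begin{proof}[Proof of Theorem \ref{SSthm}]
Define $V,\rho,\mu$ by \eqref{params} with $u$ in place of $r$, and let $R=\rho+\rho^{-1}$. Then
\[
u=\tfrac L4(\rho-\rho^{-1}),\qquad V=\tfrac L4R,\qquad R\le5cL/\log L.
\]

Choose a fixed $0<\tau_0\le1$ with $\tau_0|u_\Sigma(\gamma)|\le1$ for all $\gamma$. No factor in \eqref{Gdef} vanishes in the sector $|\arg z|\le\tau_0$. For $|z|\asymp\rho$ in this sector, we have $\log G_u(z)\ll R\log R$. This follows from Stirling's formula, the bound $\sum_\p(z^{g(\p)}-w)/\N\p\ll R$, and the bound $\log(1+\zeta)-\zeta\ll\min(|\zeta|,|\zeta|^2)$ for $\Re\zeta\ge0$. Cauchy's estimates in the variable $\log z$ then give $\mu\ll R\log R$ and
\[
G_u(\rho e^{i\tau})=G_u(\rho)\exp\big(i\mu\tau+O(\tau^2R\log R)\big)\qquad(|\tau|\le\tau_0/2).
\]

The function $M_u(z)z^{-u}$ is even, so $T_u(X)$ is its mean over the right half of the circle $|z|=\rho$. By Lemma \ref{SD},
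\[
\frac{T_u(X)}{|C(K,X)|}=\frac{G_u(\rho)e^{V-L/2}}{\pi\rho^u}\Big(\int_{-\pi/2}^{\pi/2}J(\tau)\,d\tau+O\big((\log X)^{-1/4}\big)\Big),
\]
where
\[
J(\tau)=\frac{G_u(\rho e^{i\tau})}{G_u(\rho)}\exp\big(V(\cos\tau-1)+iu(\sin\tau-\tau)\big).
\]
Since $R\log R\ll V\log L/L$, we have $|J(\tau)|\le e^{-V\tau^2/4}$ on the whole interval. For $|\tau|\le\tau_0/2$,
\[
J(\tau)=\exp\big(i\mu\tau-V\tau^2/2+O(\tau^2R\log R+V|\tau|^3)\big).
\]
It follows that
\begin{equation}\label{integral}
\int_{-\pi/2}^{\pi/2}J(\tau)\,d\tau=\sqrt{2\pi/V}\,\big(e^{-\mu^2/2V}+O(L^{-1/2})\big).
\end{equation}
Finally $\mu^2/V\ll R(\log R)^2/L\ll c\log L$, so $e^{-\mu^2/2V}\ge L^{-1/4}$ when $c$ is small.
\end{proof}

\begin{lemma}\label{Tfacts}
Let $0\le r\le cL^2/\log L$ with $\delta_r>0$, and let $V,\rho,\mu$ be as in \eqref{params}. Then:
\begin{enumerate}[(i)]
\item $T_u(X)\ll XL^{-1/2}$ for all $u$, and $T_r(X)\gg XL^{-1/2}e^{-O(r^2/L)}$;
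\item $T_u(X)\ll\rho^{r-u}2^{r/12}\,T_r(X)$ for all $u\equiv r\pmod2$;
\item $T_r(X)\ge X\rho^{-r}e^{V-L/2-O(cL)}$;
\item $\sum_{u<0,\ u\equiv r\,(2)}T_u(X)=\big(\frac12\delta_r+O(L^{-1/2})\big)|C(K,X)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The lower bounds in (i) and (iii) follow from Theorem \ref{SSthm}, since
\[
R\ll1+r/L,\qquad\log\rho\le2r/L,\qquad\log G_r(\rho)\ll R\log R,\qquad\mu^2/V\ll R(\log R)^2/L.
\]
For the upper bounds, estimate $T_u(X)$ by the mean of $|M_u(z)z^{-u}|$ on a circle. The circle $|z|=1$ gives (i). The circle $|z|=\rho$ gives $T_u(X)\ll\rho^{r-u}e^{\mu^2/2V}T_r(X)$, and (ii) follows because $\mu^2/V=o(1+r)$.

For $|u|\le L^{5/8}$, formula \eqref{integral} and Taylor expansion give
\[
\frac{T_u(X)}{|C(K,X)|}=\frac{2\delta_u}{\sqrt{\pi L}}\,e^{-u^2/L}\big(1+O(L^{-1/2}+|u|/L)\big).
\]
These proportions sum to $1+O(L^{-1/2})$, so the remaining $u$ contribute $O(L^{-1/2})$. Summing over the negative $u$ of one parity gives (iv).
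\end{proof}

\section{Selmer Ranks in a Cell}\label{cells}

\subsection{Cells}
For each $\p\notin\Sigma$, fix a prime $\PP$ of $F$ above $\p$ and a generator $\pi_\p$ of $\p\OO_{K,\Sigma}$. When $\p$ splits in $F$, we take $\pi_\p=N\varpi_\p$ for a generator $\varpi_\p$ of $\PP\OO_{F,\Sigma}$. Quadratic residue symbols with values in $\Ftwo$ are written $[\,\cdot\,/\p]$.

Put $y=\exp(L^7)$. A prime outside $\Sigma$ is \textbf{small} if its norm is at most $y$, and \textbf{large} otherwise. Cut $(y,\infty)$ into consecutive half-open intervals whose endpoints have ratio $1+e^{-L^3}$.

Fix $d^\flat$, modulo $U^2$, generating a product $D^\flat$ of $n$ distinct small primes. Let $\Sigma^\flat$ consist of $\Sigma$ and these primes. The \textbf{profile} of a large prime $\p$ consists of:
\begin{itemize}
\item its type, and the classes of $\pi_\p$ in $\A$ and in $K_v^\times/2$ for $v\in\Sigma^\flat$;
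\item the residue symbols at $\p$ of the $\Sigma^\flat$-units of $K$, and at $\PP$ of the $\Sigma^\flat$-units of $F$;
\item if $\p$ splits, the classes of $\varpi_\p$ in $F_v^\times/2$ for $v\in\Sigma^\flat$, and the symbol $[\bar\varpi_\p/\PP]$.
\end{itemize}
There are at most $e^{O(n+1)}$ profiles.

Choose $m\ge0$ of our intervals, with right endpoints $Y_1<\dots<Y_m$, and a profile for each. Let $P_i$ be the set of primes with norm in the $i$th interval and with the $i$th profile. The corresponding \textbf{cell} is
\[
\{\chi_d:d=d^\flat\pi_{\p_1}\cdots\pi_{\p_m},\ \p_i\in P_i\}.
\]
Distinct cells are disjoint, and $\gamma(\chi)$ and $u(\chi)$ are constant on each. A cell is \textbf{admissible} if it is contained in $C(K,X)$, if $m+n\le L^3$, and if $|P_i|\ge Y_ie^{-L^4}$ for all $i$.

\begin{lemma}\label{discard}
All but $O(Xe^{-L^3/2})$ of the characters in $C(K,X)$ lie in admissible cells.
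\end{lemma}
\begin{proof}
There are $O(X/\N\mathfrak a)$ characters in $C(K,X)$ with $\mathfrak a\mid D_\chi$. Hence $\sum_\chi2^{\omega(D_\chi)}\ll X\log X$, and $O(2^{-L^3}X\log X)$ characters have $\omega(D_\chi)>L^3$. The sum of $1/\N\p$ over one interval is $O(e^{-L^3})$, so $O(XLe^{-L^3})$ characters have two primes in the same interval.

For fixed $D^\flat$, there are at most $e^{O(L^3)}$ pairs consisting of a profile and an interval meeting $(y,X)$. The sum of $1/\N\p$ over the associated sets $P$ with $|P|<Ye^{-L^4}$ is therefore at most $e^{-L^4+O(L^3)}$. Since $\sum1/\N D^\flat\ll\log y$, at most $Xe^{-L^4+O(L^3)}$ characters involve such a set.

Finally, if a cell with $m\le L^3$ meets $C(K,X)$ without lying in it, then its members have height $X(1+O(L^3e^{-L^3}))$. By Weber's estimate for the number of ideals of bounded norm, there are $O(XL^3e^{-L^3})$ such characters.
\end{proof}

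For the rest of this section we fix an admissible cell, write $\Pr$ for proportions within it, and abbreviate $\pi_{\p_i},\varpi_{\p_i}$ to $\pi_i,\varpi_i$. Let $I_k$ be the set of indices $i$ of type $k$, and let $m_k=|I_k|$.

\subsection{Residue Symbols}
For $i<j$, put
\[
x_{ij}=x_{ji}=[\pi_i/\p_j],\qquad x'_{ij}=x'_{ji}=[\varpi_i/\PP_j],
\]
the latter only when $i,j\in I_1\cup I_2$. We show that these bits are jointly equidistributed, using a standard kind of bilinear estimate.

\begin{lemma}\label{bilinear}
Let $k$ be $K$ or $F$, and let $1\le Y\le Y'$. Let $P$ and $P'$ be sets of primes of $k$ not above $\Sigma$, of norm at most $Y$ and $Y'$ respectively. For $\q\in P$, let $\psi_\q$ be a quadratic Hecke character of $k$ whose only ramified prime away from $\Sigma$ is $\q$. If $|a_\p|,|b_\q|\le1$, then
\[
S:=\sum_{\q\in P}\sum_{\p\in P'}a_\p b_\q\psi_\q(\p)\ll Y^{7/8}Y'.
\]
\end{lemma}
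\begin{proof}
By H\"older's inequality,
\[
|S|^4\ll Y^3\sum_\q\Big|\sum_\p a_\p\psi_\q(\p)\Big|^4=Y^3\sum_{\N\mathfrak a\le Y'^4}a'_{\mathfrak a}\sum_\q b'_\q\psi_\q(\mathfrak a),
\]
where $|a'_{\mathfrak a}|\le24$, $|b'_\q|=1$, and $\mathfrak a$ is prime to $\Sigma$. Cauchy--Schwarz gives
\[
|S|^8\ll Y^6Y'^4\sum_{\q,\q'}\Big|\sum_{\mathfrak a}\psi_\q\psi_{\q'}(\mathfrak a)e^{-\N\mathfrak a/Y'^4}\Big|.
\]
The terms with $\q=\q'$ contribute $O(YY'^4)$ to the double sum. For $\q\ne\q'$, the character is nontrivial and its conductor has norm $O(Y^2)$. Mellin inversion and the convexity bound on $\Re s=\frac12$ then bound the inner sum by $O(YY'^2)$. Thus $|S|^8\ll Y^7Y'^8+Y^9Y'^6\ll Y^7Y'^8$.
\end{proof}

\begin{proposition}\label{equi}
Each possible value of $(x,x')$ occurs with probability $1+O(e^{-L^6})$ times its probability under the uniform distribution.
\end{proposition}
\begin{proof}
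A nontrivial character of the vector $(x,x')$ involves some pair $i<j$. Fix all the primes except $\p_i$ and $\p_j$. The character becomes the product of a function of $\p_i$, a function of $\p_j$, and one of the multiplicative symbols $(\pi_i/\p_j)$, $(\varpi_i/\PP_j)$, $(\bar\varpi_i/\PP_j)$. By Lemma \ref{bilinear} and admissibility, its mean is $O(e^{2L^4}y^{-1/8})$. There are at most $2^{L^6}$ characters, so Fourier inversion gives the result.
\end{proof}

\subsection{Random Matrices}
Let $U^\flat$ be the group of $\Sigma^\flat$-units of $K$ modulo squares; it has dimension $n+O(1)$. Every element of $\Sel_\phi$ or $\Sel_\hatphi$ is uniquely of the form
\[
\beta=\varepsilon\prod_i\pi_i^{e_i},\qquad\varepsilon\in U^\flat,\quad e=e(\beta)\in\Ftwo^m.
\]
We thus regard both groups as subspaces of the fixed space $U^\flat\times\Ftwo^m$. Define
\[
(\Lambda e)_i=\sum_{j\ne i}(e_i+e_j)x_{ij}.
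\]

\begin{lemma}\label{describe}\leavevmode
\begin{enumerate}[(i)]
\item The group $\Sel_\phi$ is cut out by the condition that $e$ be supported on $I_1\cup I_3$, by further linear conditions that are constant on the cell, and by equations $(\Lambda e)_i=\ell_i(\varepsilon,e)$ for $i\in I_1\cup I_2$. The linear forms $\ell_i$ are constant on the cell.
\item The same holds for $\Sel_\hatphi$, with $I_2$ and $I_3$ exchanged and with linear forms $\ell'_i$.
\item For fixed $x$, the Cassels--Tate pairing depends only on $x'$. Replacing $x'$ by $x'+x''$ adds $\sum_{i\ne j}x''_{ij}e_i(\beta)e_j(\beta')$ to $\langle\beta,\beta'\rangle_{\rm CT}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Hilbert reciprocity in $K$ and in $F$, the following hold for all $i\ne j$ for which they make sense, up to additive constants determined by the profiles:
\begin{equation}\label{recip}
[\pi_i/\p_j]=x_{ij},\qquad[\varpi_i/\PP_j]=x'_{ij},\qquad[\varpi_i/\bar\PP_j]=x_{ij}+x'_{ij}.
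\end{equation}

The classes of $d$ and of the $\pi_i$ at places of $\Sigma^\flat$ are constant, and hence so are the conditions at those places. By Lemma \ref{localconds}, the remaining conditions for $\Sel_\phi$ say that $e$ is supported on $I_1\cup I_3$ and that, for $i\in I_1\cup I_2$,
\[
\beta(-d\theta)^{e_i}\equiv\varepsilon(-d^\flat\theta)^{e_i}\prod_{j\ne i}\pi_j^{e_i+e_j}
\]
is a square in $K_{\p_i}=F_{\PP_i}$. This proves (i). Part (ii) is proved in the same way: the element $\beta(d\theta)^{e_i}$ must be a square for $i\in I_1$, and $\beta$ must be a square for $i\in I_3$.

For (iii), let $\beta\in\Sel_\hatphi$. Both $\beta$ and the $\pi_i$ with $e_i\ne0$ are norms from $F$, so $\varepsilon=N\xi_0$ for some $\xi_0$. Away from $\Sigma^\flat$, the ideal of $\xi_0$ has trivial norm. It is therefore generated by $\xi_1/\bar\xi_1$ for some $\xi_1\in F^\times$. Hence $\varepsilon$ is the norm of a $\Sigma^\flat$-unit $\xi_\varepsilon$, which we fix once for the cell. Take $\xi=\xi_\varepsilon\prod\varpi_i^{e_i}$ in \eqref{CTdef}. The terms at $\Sigma^\flat$ are then constant, and the terms outside $\Sigma^\flat\cup\{\p_1,\dots,\p_m\}$ vanish.

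At $\p_j$, describe square classes of $K_{\p_j}$ and $F_{\p_j}$ by their valuations and the residue symbols of their unit parts, using the uniformizer $\pi_j$. In these coordinates, the Hilbert symbol and the map $K_{\p_j}^\times/2\to F_{\p_j}^\times/2$ are constant on the cell, while $H_{\p_j}$ and the class of $\beta'$ depend only on $x$. If $\p_j$ is inert, a unit of $F_{\p_j}$ is a square exactly when its norm is, so the class of $\xi$ also depends only on $x$. If $\p_j$ splits, \eqref{recip} and the profiles determine the class of $\xi$. Replacing $x'$ by $x'+x''$ multiplies that class, and hence $c_{\p_j}$, by a nonsquare unit of $K_{\p_j}$ raised to the power $\sum_{i\ne j}x''_{ij}e_i(\beta)$. The Hilbert symbol of this unit with $\beta'$ is $e_j(\beta')$, which proves (iii).
\end{proof}

Part (iii) has the following consequence when $x$ is fixed and $x'$ is uniform: on any subspace of $\Sel_\hatphi$ on which $e$ is injective, the pairing is a uniformly random alternating form.

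\begin{lemma}\label{laplace}
Let $I,J\subset\{1,\dots,m\}$, and suppose that some index lies in neither. Let $e^1,\dots,e^k$ be linearly independent vectors supported on $J$. For uniform $x$, the probability that the $(\Lambda e^l)_i$ with $l\le k$ and $i\in I$ take prescribed values is at most $2^{-k|I|+k(k-1)/2}$.
\end{lemma}
\begin{proof}
Put $v_i=(e_i^1,\dots,e_i^k)\in\Ftwo^k$. It is enough to show that the linear map
\[
x\longmapsto\Big(\sum_{j\ne i}(v_i+v_j)x_{ij}\Big)_{i\in I}
\]
has cokernel of dimension at most $k(k-1)/2$. Let $(w_i)_{i\in I}$ annihilate its image, and put $w_i=0$ for $i\notin I$. Then $(w_i+w_j)\cdot(v_i+v_j)=0$ for all $i,j$. Taking $j\notin I\cup J$ gives $w_i\cdot v_i=0$, and therefore $w_i\cdot v_j=w_j\cdot v_i$ for all $i,j$.

Choose $k$ indices $j$ for which the $v_j$ form a basis of $\Ftwo^k$. The alternating $k\times k$ matrix $(w_i\cdot v_j)$ on these indices determines the corresponding $w_j$. By the symmetry just proved, these determine every $w_i$.
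\end{proof}

Put
\[
b=2n+(m_3-m_2)^+.
\]
Call the cell \textbf{good} if $n\le L/100$, if $m_2,m_3,m_4\ge L/40$, and if
\begin{equation}\label{generic}
\text{each }\varepsilon\in U^\flat\setminus\langle\Delta,\Delta'\rangle\text{ is a nonsquare at }\p_i\text{ for some }i\in I_1.
\end{equation}

\begin{proposition}\label{cellprop}
In an admissible cell, the following hold.
\begin{enumerate}[(i)]
\item For $j\ge0$, both $\Pr(d_2\ge b+j)$ and $p(b+j\mid u)$ are $O(2^{-j^2/10})$.
\item If $m_3\ge1$, the probability that $e$ is not identically zero on $\Sel_\hatphi$ is $O(2^{n+m_2-m_3})$.
\item If the cell is good, then $\Pr(d_2=r)=p(r\mid u)+O(2^{-L/100})$ for every $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{equi}, we may compute as though $(x,x')$ were uniform.

(i) In \eqref{pdef}, with $t=r-a$, we have $r-u^+=\min(a,a')+t$. Hence \eqref{Q} gives $p(r\mid u)\ll2^{-(r-u^+)^2/4}$. Since $u^+\le b+O(1)$, the second claim follows.

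For the first claim, \eqref{trivial} lets us assume $m\ge1$. Take the group $\Sel_\hatphi$ if $m_3\ge m_2$, and $\Sel_\phi$ otherwise. Let $k_0$ be the dimension of its subspace on which $\varepsilon=1$ and $e_m=0$. Delete the index $m$ from the two index sets in Lemma \ref{describe}. This leaves a support set $J$ and a set $I$ of equations with $|J|\le|I|+1$. There are $O(2^{k(|J|-k)})$ subspaces of dimension $k$ in $\Ftwo^J$, so Lemma \ref{laplace} gives
\[
\Pr(k_0\ge k)\ll2^{k(|J|-k)-k|I|+k(k-1)/2}\le2^{-k(k-1)/2}.
\]

Suppose that $m_3\ge m_2$, and let $n_i$ be the number of primes of type $i$ dividing $D^\flat$. Elements of $\Sel_\hatphi$ have even valuation at primes of types 3 and 4, so $a'\le k_0+n_1+n_2+O(1)$. Also $u=m_3-m_2+n_3-n_2+O(1)$. Therefore
\[
d_2\le u+2a'\le b+2k_0+O(1).
\]

Suppose that $m_3<m_2$. Then $a\le k_0+n+O(1)$. Given $x$, choose a complement to the kernel of $e$ in $\Sel_\hatphi$, and let $t_0$ be the dimension of the radical of the pairing restricted to it. Then $t\le t_0+n+O(1)$, so
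\[
d_2=a+t\le b+k_0+t_0+O(1).
\]
By Lemma \ref{describe}(iii) and \eqref{Q}, $\Pr(t_0\ge k)\ll2^{-k(k-1)/2}$. In both cases, $d_2\ge b+j$ forces $k_0$ or $t_0$ to be at least $j/2-O(1)$, which proves (i).

(ii) There are $O(2^{n+m_1+m_2})$ candidates $(\varepsilon,e)$ with $e\ne0$. Apply Lemma \ref{laplace} with $k=1$, with $J=I_1\cup I_2$, and with $I$ obtained from $I_1\cup I_3$ by deleting one element of $I_3$. Each candidate lies in $\Sel_\hatphi$ with probability at most $2^{1-m_1-m_3}$.

(iii) Fix $i_0\in I_4$, and let $I^*$ be $I_3$ with one element deleted. Define $Y\subset\Sel_\phi$ and $Z\supset\Sel_\hatphi$ by replacing the local conditions at $\p_i$, for $i\in I^*$, with the unramified ones. Theorem \ref{GW} gives
\begin{equation}\label{YZ}
\dim Z-\dim Y=|I^*|-u.
\end{equation}

An element of $Y$ or $Z$ with $e=0$ is a square at $\p_i$ for all $i\in I_1$, so it lies in $\langle\Delta,\Delta'\rangle$ by \eqref{generic}. Such an element of $Y$ is also a square at a prime of type 2, and such an element of $Z$ is a square at a prime of type 3. Hence the kernel of $e$ is $\langle\Delta\rangle$ on $Y$ and $\langle\Delta'\rangle$ on $Z$. There are $O(2^{n+m_1})$ candidates for an element of $Y$ with $e\ne0$. By Lemma \ref{laplace}, each lies in $Y$ with probability at most $2^{-m_1-m_2}$. By \eqref{YZ}, we therefore have
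\begin{equation}\label{dimZ}
\dim Z/\langle\Delta'\rangle=|I^*|-u
\end{equation}
outside an event of probability $O(2^{n-m_2})$.

The group $\Sel_\hatphi/\langle\Delta'\rangle$ is the kernel of
\[
\Theta:Z/\langle\Delta'\rangle\to\Ftwo^{I^*},\qquad(\varepsilon,e)\mapsto\big((\Lambda e)_i+\ell'_i(\varepsilon,e)\big)_{i\in I^*}.
\]
For $i\in I^*$ and $j\in I_1\cup I_2$, consider flipping the two bits $x_{ij}$ and $x_{i_0j}$. If $e$ is supported on $I_1\cup I_2$, this adds $e_j$ to $(\Lambda e)_i$ and $(\Lambda e)_{i_0}$ and changes no other coordinate of $\Lambda e$. These flips thus preserve $Z$ and the uniform measure. Together they can add to $\Theta$ any linear map that factors through $e$. Since $e$ is injective on $Z/\langle\Delta'\rangle$, the map $\Theta$ is uniformly distributed once $Z$ is given.

By \eqref{dimZ} and \eqref{mat}, the pair $(a,a')$ therefore has the law $2^{-aa'}\eta_\infty/(\eta_a\eta_{a'})$ on the line $a-a'=u$, up to a total error of $O(2^{n-m_2}+2^{-m_3})$. Here we used $|I^*|-u\ge m_2-n-O(1)$. Finally, $e$ is injective on $\Sel_\hatphi/\langle\Delta'\rangle$, so for every $x$ the variable $t$ has the law $Q(\,\cdot\mid a')$. Since $d_2=a+t$, this proves (iii).
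\end{proof}

\section{Proof of Main Theorems}\label{final}

We first evaluate the sum $S_r(X)=\sum_up(r\mid u)T_u(X)$ in Theorem \ref{compare}.

\begin{proposition}\label{Sr}
For $0\le r\le cL^2/\log L$,
\[
S_r(X)=\tfrac12\delta_r\alpha_r|C(K,X)|+\big(1+O(2^{-r/4})\big)T_r(X).
\]
If $r\ge L$, the first term can be absorbed into the error.
\end{proposition}
\begin{proof}
We have
\[
S_r(X)=\sum_{a+t=r}\ \sum_{a'\ge t}\frac{2^{-aa'}\eta_\infty}{\eta_a\eta_{a'}}\,Q(t\mid a')\,T_{a-a'}(X).
\]
We split this sum into four parts and use \eqref{Q} and Lemma \ref{Tfacts}.

The term with $a'=0$ is $(1+O(2^{-r}))T_r(X)$.

The terms with $a=0$ and $a'\ge1$ give
\[
\alpha_r\sum_{\substack{a'\ge\max(r,1)\\a'\equiv r\ (2)}}\big(1+O(2^{r-a'})\big)T_{-a'}(X)=\tfrac12\delta_r\alpha_r|C(K,X)|+O\big((r+1)\alpha_rXL^{-1/2}\big).
\]
This error is $O(2^{-r}T_r(X))$. If $r\ge L$, it dominates the main term beside it.

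The terms with $a,a'\ge1$ and $t\ge r/2$ contribute $O(2^{-r^2/8+r/4}XL^{-1/2})$, which is also $O(2^{-r}T_r(X))$.

In the remaining terms, $r\ge1$, $a>r/2$ and $r-(a-a')\le2a'$. Since $\rho^2\le e^{4r/L}\le2^{r/6}$, they contribute
\[
\ll2^{r/12}\,T_r(X)\sum_{a'\ge1}(2^{-r/2}\rho^2)^{a'}\ll2^{-r/4}T_r(X).\qedhere
\]
\end{proof}

To sum over cells, we need two analytic lemmas. The first is a classical upper bound; compare \cite[Theorem III.3.5]{Ten}.

\begin{lemma}\label{mean}
Let $f$ be multiplicative and supported on squarefree ideals, with $0\le f(\p)\le z$ for some $z\ge1$. For $x\ge2$,
\[
\sum_{\N D\le x}f(D)\ll\frac{zx}{\log x}\exp\Big(\sum_{\N\p\le x}\frac{f(\p)}{\N\p}\Big).
\]
\end{lemma}
\begin{proof}
For squarefree $D$, we have $\log x\le x/\N D+\sum_{\p\mid D}\log\N\p$. With Chebyshev's bound, this gives $\sum_{\N D\le x}f(D)\log x\ll zx\sum_{\N D\le x}f(D)/\N D$.
\end{proof}

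For $\beta\in K^\times/2$, let $\q(\beta)$ be the product of the primes outside $\Sigma$ at which $\beta$ has odd valuation. Let $\mathcal B=\{\beta:\N\q(\beta)\le\exp(L^{10})\}$. For every admissible cell, $\N D^\flat\le\exp(L^{10})$, and so $U^\flat\subset\mathcal B$.

\begin{lemma}\label{exceptional}
There is a $\beta_0\in\mathcal B$, with either $\beta_0=1$ or $\N\q(\beta_0)\gg\log X$, having the following property. For each $\beta\in\mathcal B\setminus\langle\Delta,\Delta',\beta_0\rangle$ and each type, the primes of that type with $y<\N\p\le X$ and $(\beta/\p)=-1$ satisfy $\sum1/\N\p\ge L/16-O(1)$.
\end{lemma}
\begin{proof}
We use three facts about a field $k\ne\Q$ of bounded degree and absolute discriminant $d_k$. By \cite{Stark}, $\zeta_k$ has at most one zero in $[1-(4\log d_k)^{-1},1)$, counted with multiplicity, and such a zero $\sigma_0$ satisfies $1-\sigma_0\gg d_k^{-1/[k:\Q]}$. By \cite{LO}, if $k=K(\sqrt\beta)\ne K$ and $\log x\ge10[k:\Q](\log d_k)^2$, then
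\[
\sum_{\N\p\le x}\Big(\frac\beta\p\Big)\ll\frac{x^{\sigma_0}}{\log x}+xe^{-c_3\sqrt{\log x}}
\]
for a constant $c_3>0$, the first term being omitted if there is no such zero.

Call $\beta\in\mathcal B\setminus\{1\}$ exceptional if $\mathcal L(s,\chi_\beta)$ has a real zero greater than $1-(\log X)^{-1/2}$. The first fact, applied to biquadratic extensions of $K$, shows that there is at most one such $\beta$. The second shows that it has $\N\q(\beta)\gg\log X$. Let $\beta_0$ be this element, or $1$ if there is none.

For every other nontrivial $\beta\in\mathcal B$, the third fact and partial summation show that the sum of $(\beta/\p)/\N\p$ over $\exp(\sqrt{\log X})<\N\p\le X$ is $O(1)$. The sum of $1/\N\p$ over this range is $L/2+O(1)$. The lemma follows by orthogonality of the eight characters attached to $\langle\beta,\Delta,\Delta'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
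Let $V$ and $z=\rho\ge1$ be given by \eqref{params}, and put $\M=Xe^{V-L/2}$. In our range of $r$,
\begin{equation}\label{range}
z\log L\ll cL,\qquad z^2\log L\ll cV.
\end{equation}
Since $p(r\mid r)\ge\eta_\infty$, Lemma \ref{Tfacts}(iii) gives
\begin{equation}\label{lower}
S_r(X)\gg T_r(X)\ge z^{-r}\M e^{-O(cL)}.
\end{equation}
The right side is at least $Xe^{-O(L^2)}$, so the characters excluded in Lemma \ref{discard} are negligible. Sums over $\chi$ will now run over the admissible cells, with $n$, $m_i$ and $b$ regarded as functions of $\chi$.

For $0\le\epsilon\le1$, we have
\begin{equation}\label{interp}
\min\big(\epsilon,\,2^{-((r-b)^+)^2/10}\big)\le\epsilon^{1/2}z^{b-r}e^{O((\log z)^2)}\le\epsilon^{1/2}z^{b-r}e^{cV}.
\end{equation}
Together with Proposition \ref{cellprop}, this will reduce the proof to bounding sums of
\[
z^b\le z^{2n}+z^{2n+m_3-m_2}.
\]

Let $f$ be multiplicative with $0\le f(\p)\le z$. For fixed $D^\flat$, Lemma \ref{mean} gives
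\begin{equation}\label{large}
\sum_{\chi\text{ with small part }D^\flat}f(D_\chi/D^\flat)\ll\frac{zX}{\N D^\flat}\exp\Big(\sum_{y<\N\p\le X}\frac{f(\p)}{\N\p}-L\Big).
\end{equation}
For $\lambda\ge1$, we also have
\begin{equation}\label{small}
\sum_{D^\flat}\frac{\lambda^n}{\N D^\flat}\le\prod_{\N\p\le y}\Big(1+\frac\lambda{\N\p}\Big)\le e^{O(\lambda\log L)}.
\end{equation}
The large primes of each type up to $X$ have $\sum1/\N\p=L/4+O(\log L)$. Take $\lambda=z^2$, and take $f(\p)=1$ and $f(\p)=z^{g(\p)}$ in turn. Using \eqref{range}, we get
\begin{equation}\label{mass}
\sum_\chi z^{2n}\le Xe^{O(cV)}\le\M e^{O(cV)},\qquad\sum_\chi z^{2n+m_3-m_2}\le\M e^{O(cV)}.
\end{equation}
These bounds remain valid with an extra factor $2^n$ in the summand. We say that a set of characters \emph{saves} a given factor if both sums in \eqref{mass}, restricted to that set, are bounded by that factor times $\M e^{O(cV)}$.

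\medskip\noindent\emph{The range $r\le L$.} Here $z\le2+\sqrt5$ and $V\asymp L$. By Proposition \ref{cellprop} and \eqref{interp}, every admissible cell satisfies
\[
\Pr(d_2=r)-p(r\mid u)\ll z^{b-r}e^{cV},
\]
and for good cells there is a further factor $2^{-L/200}$ on the right. We consider the ways in which a cell can fail to be good.

If $n>L/100$, inserting the factor $2^{n-L/100}\ge1$ saves $2^{-L/100}$.

If $m_i<L/40$, insert $2^{L/40-m_i}\ge1$. This halves $f$ on the large primes of type $i$, on which $\sum f(\p)/\N\p\ge L/17$. It therefore saves $2^{L/40}e^{-L/34}\le e^{-L/100}$.

Suppose that \eqref{generic} fails for some $\varepsilon\notin\langle\Delta,\Delta',\beta_0\rangle$. For each of the $O(2^n)$ choices of $\varepsilon$, we may set $f(\p)=0$ in \eqref{large} on the primes of type 1 with $(\varepsilon/\p)=-1$. By Lemma \ref{exceptional}, this saves $e^{-L/16}$.

If \eqref{generic} fails in any other way, then $\beta_0\ne1$ and $\q=\q(\beta_0)$ divides $D^\flat$. In \eqref{small}, this saves $z^{2\omega(\q)}/\N\q\ll(\log X)^{-1/2}$.

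Summing over the cells gives
\[
N_r(X)-S_r(X)\ll z^{-r}\M e^{-L/300+O(cL)}.
\]
By \eqref{lower}, this is sufficient when $c$ is small.

\medskip\noindent\emph{The range $r\ge L$.} Here $z>4$ and $V\ge L$. By Proposition \ref{Sr}, it is enough to compare $N_r(X)$ with $T_r(X)$. By \eqref{d2}, a character counted by exactly one of them has
\begin{equation}\label{badchar}
d_2\ge r\quad\text{and}\quad a'\ge1.
\end{equation}
We sort these characters into four classes. The first two are unions of cells, in which we use only the bound $\Pr(d_2\ge r)\ll z^{b-r}e^{cV}$. Since $X\le\M e^{-V/2}$, the first sum in \eqref{mass} always saves $e^{-V/2}$.

First take the cells with $m_3-m_2-n\le V/10$. Insert the factor $2^{V/10+n+m_2-m_3}\ge1$, which replaces $f(\p)=z^{g(\p)}$ by $(z/2)^{g(\p)}$. Since $\frac L4(\frac z2+\frac2z)\le\frac58V$, this saves $2^{V/10}e^{-3V/8}\le e^{-V/4}$.

Second, take the cells in which some $\varepsilon\in U^\flat\setminus\langle\Delta,\Delta',\beta_0\rangle$ is a square at $\p_i$ for all $i\in I_3$. We apply Lemma \ref{exceptional} as before. As $f(\p)=z$ on primes of type 3 and $zL/16\ge V/8$, this saves $e^{-V/8}$.

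Third, take the characters in the remaining cells for which $e$ is not identically zero on $\Sel_\hatphi$. By Proposition \ref{cellprop}(ii), they make up a proportion $O(2^{-V/10})$ of each cell. By \eqref{interp} and \eqref{mass}, at most $2^{-V/20}z^{-r}\M e^{O(cV)}$ of them have $d_2\ge r$.

Every other character satisfying \eqref{badchar} has $m_3\ge1$ and $\Sel_\hatphi\subset U^\flat\cap\langle\Delta,\Delta',\beta_0\rangle$. Since $\Delta$ is a nonsquare at primes of type 3, it is not in $\Sel_\hatphi$. Hence $a'=1$, $\beta_0\ne1$, and $\q(\beta_0)$ is a divisor of $D^\flat$ composed of primes of types 1 and 2. By \eqref{d2}, we have $u\ge r-2$, so we may count these characters with the weight $z^{u-r+2}$. Each prime dividing $\q(\beta_0)$ has weight $z^{g(\p)}\le1$, and each other small prime has weight at most $z$. By \eqref{large}, \eqref{small} and \eqref{range}, the number of these characters is
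\[
\ll\frac{z^{-r}\M e^{O(z\log L)}}{\N\q(\beta_0)}\ll z^{-r}\M e^{-L+O(cL)}.
\]

Altogether,
\[
N_r(X)-T_r(X)\ll z^{-r}\M\big(e^{-V/30+O(cV)}+e^{-L+O(cL)}\big).
\]
For small $c$, the theorem follows from \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Theorems \ref{compare} and \ref{SSthm} and Proposition \ref{Sr} give
\begin{equation}\label{quant}
\frac{N_r(X)}{|C(K,X)|}=\big(1+O((\log X)^{-\kappa})\big)\frac{\delta_r\alpha_r}2+\big(1+O(2^{-r/4}+L^{-1/4})\big)\Phi_r(X).
\end{equation}
If $r\ge(\log L)^{1/3}$, then $2^{-r/4}=o(1)$. Otherwise $\Phi_r(X)\ll L^{-1/2}=o(\alpha_r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from \eqref{quant}, because $\Phi_r(X)\sim2\delta_r(\pi L)^{-1/2}$ for fixed $r$.

For (ii), put $z=2^k$ and let implied constants depend on $k$. We have $|\Sel_2|^k=z^{d_2+1}$. From \eqref{pdef} and \eqref{Q},
\begin{equation}\label{pmoment}
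\sum_rz^rp(r\mid u)=\begin{cases}z^u+O((z/2)^u)&\text{if }u\ge0,\\O(1)&\text{if }u<0.\end{cases}
\end{equation}
By \eqref{trivial}, and by \eqref{pmoment} with $2z$ in place of $z$, both $\sum_r(2z)^rN_r(X)$ and $\sum_r(2z)^rS_r(X)$ are at most $X(\log X)^{O(1)}$. The terms with $r>cL^2/\log L$ therefore contribute $o(X)$ to $\sum_rz^rN_r(X)$ and to $\sum_rz^rS_r(X)$. Write $M=M_0+M_1$. Theorem \ref{compare} and \eqref{pmoment} now give
\[
\sum_rz^rN_r(X)\sim\sum_rz^rS_r(X)=M(z)+O\big(X+M(\max(1,z/2))\big),
\]
and Lemma \ref{SD} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barrier}]
Let $\chi$ have large height $H$, and let $r=d_2(E^\chi/K)$. We may assume that $r\ge\log H/\log\log H$, so that $\omega(D_\chi)\ll r$. Define $X$ by $L^\nu=r+4$. Then $\log X=e^{o(r)}$ and $H=X^{o(1)}$.

Consider the primes $\p\notin\Sigma$ with $\p\nmid D_\chi$ and $\N\p\le c_4(X/H)^{1/2}$, for a small constant $c_4>0$. By the pigeonhole principle, at least $(X/H)^{1/2}e^{-O(r)}$ of them have $\pi_\p$ in the same class of $K_v^\times/2$ for every $v\in\Sigma$ and every $v\mid D_\chi$. For two distinct such primes, the character $\chi\chi_{\pi_\p\pi_\q}$ lies in $C(K,X)$. Its local conditions differ from those of $\chi$ only at $\p$ and $\q$, where they have dimension at most 2. Its 2-Selmer rank is therefore within 4 of $r$, and the hypothesis gives
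\[
\frac XHe^{-O(r)}\le\sum_{|j-r|\le4}N_j(X)\ll\sum_{|j-r|\le4}T_j(X).
\]
A character counted on the right is ramified at $k=r-O(1)$ or more primes outside $\Sigma$. The right side is thus
\[
\ll X\frac{(L+O(1))^k}{k!}=X\exp\big(-(1-1/\nu+o(1))\,r\log r\big).
\]
Hence $\log H\ge(1-1/\nu+o(1))\,r\log r$, which gives the stated bound.
\end{proof}

\end{document}
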